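\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the rate of approximation for longest increasing subsequences of random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an i.i.d.\ word over a finite alphabet, the normalized length of the longest increasing subsequence is shown to lie within Kolmogorov distance $O(1/\sqrt n)$ of its random matrix limit. The proof rests on Stirling's formula and on one injection between Young tableaux, and it uses no strong approximation. The $\log n/\sqrt n$ bound of Houdr\'e and Talata follows, for all $n\ge2$ if the letters are uniform, and otherwise beyond an explicit threshold. Some threshold is known to be necessary.
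\end{abstract}

\section{Introduction}

This paper concerns the speed at which the length of the longest weakly increasing subsequence of $n$ i.i.d.\ letters, drawn from an alphabet of size $m$, approaches its limit law. Tracy and Widom \cite{TW} identified that law, for uniform letters, through the top eigenvalue of the traceless Gaussian Unitary Ensemble (GUE). Its, Tracy and Widom \cite{ITW} treated arbitrary letters, and Houdr\'e and Litherland \cite{HL} obtained the limit as a Brownian functional.

Houdr\'e and Talata \cite[Theorem 4.1]{HT} stated a rate of $\log n/\sqrt n$, with an explicit dependence on the source; their inequality is (\ref{eqHT}) below. Their proof combines the Koml\'os--Major--Tusn\'ady (KMT) approximation with a long estimate of the limiting density. Deslandes and Houdr\'e \cite{DH} later made two observations. The coordinatewise couplings of \cite{HT} do not obviously exist on a common space. Also, the inequality is false if read uniformly over all sources and all $n$, since it ignores how close the other letter probabilities come to the largest one. They proved a bound of order $(\log n)^2/\sqrt n$ which takes this gap into account. Theirs is the simplest earlier proof that we know of. It uses the Kiefer process form of KMT, a Brownian sheet estimate, a uniform Bernstein bound and the density estimate of \cite{HT}.

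Our argument needs none of these tools and has three steps. The limiting density is bounded in a few lines, by monotonicity, in Section~\ref{secdens}. In Section~\ref{secrate}, an injection on tableaux reduces a general source to a uniform one. Uniform letters are handled in Section~\ref{secunif} by Stirling's formula. The outcome, Theorem~\ref{thmain}, is a bound of order $1/\sqrt n$ for every source and every $n$. Up to the absolute constant it contains the bound of \cite{DH} on the longest increasing subsequence, and it gives the inequality of \cite{HT} under the explicit condition of Corollary~\ref{corHT}. Remark~\ref{remfalse} shows that a condition is unavoidable. The theorem also answers the question, raised in \cite[Section 5]{HT}, of whether the logarithm can be removed.

Several of the ideas come from earlier work. Johansson \cite{Joh} proved the limit theorem for the whole shape of a uniform word by applying Stirling's formula to its exact law; see also Kuperberg \cite{Kup}. Section~\ref{secunif} is a one-sided, quantitative form of that computation. The cubic term that arises there is familiar from the comparison of Wishart and Gaussian matrices \cite{BDER}. Discarding the less likely letters is also the strategy of \cite{HL,DH}. The quantity $\Gamma$ which measures its cost here appears, when the most likely letter is unique, as the correction to the expected length in \cite{ITW} and in O'Donnell and Wright \cite{OW}.

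The next section fixes the notation and lists the textbook facts on which the proof relies.

\section{Words, tableaux and the limit law}\label{secprelim}

Let $X_1,X_2,\ldots$ be i.i.d.\ in $\{1,\ldots,m\}$, with $p_r=\PP(X_1=r)$. Let $p=\max_r p_r<1$, let $k$ be the number of $r$ with $p_r=p$, and set
\[
\Gamma=\sum_{r:\,p_r<p}\frac{p_r}{p-p_r}.
\]
Write $LI_n$ for the length of the longest weakly increasing subsequence of $X_1,\ldots,X_n$. Write $d(U,V)=\sup_x|\PP(U\ge x)-\PP(V\ge x)|$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The constant $C$, which may change from line to line, and the constants in $O(\cdot)$ are absolute.

First, we use the RSK correspondence \cite[Chapter 7]{Sta}, \cite{Ful}. It maps words bijectively to pairs formed by a semistandard tableau $T$ and a standard tableau of the same shape $\lambda$, and $LI_n=\lambda_1$. The entries of $T$ that are at most $j$ form the tableau of the subword of letters at most $j$. If $T_0$ has shape $\mu$ and $f^\mu$ counts the standard tableaux of that shape, then
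\begin{equation}\label{eqT}
\PP(T=T_0)=f^{\mu}\prod_r p_r^{\#\{\text{entries of $T_0$ equal to $r$}\}}.
\end{equation}
Hence $\PP(\lambda=\mu)=f^\mu s_\mu(p_1,\ldots,p_m)$. The Schur polynomial $s_\mu$ is symmetric, so we may and do assume that $p_1=\cdots=p_k=p$. For uniform letters ($m=k$), the product formulas for $f^\mu$ and $s_\mu(1,\ldots,1)$ show that the vector $\Lambda=(\lambda_i+k-i)_{i\le k}$ has mass function
\begin{equation}\label{eqP}
P(\ell)=\frac{n!}{k^nK}\,\frac{\Delta(\ell)^2}{\prod_i\ell_i!},\qquad K=\prod_{j=1}^{k-1}j!,
\end{equation}
on the integer vectors $\ell_1>\cdots>\ell_k\ge0$ with sum $n+\binom k2$.

Second, let $G$ be a $k\times k$ traceless GUE matrix, that is, a standard Gaussian vector in the space of traceless Hermitian matrices with inner product $\tr(AB)$. For $k\ge2$, its ordered spectrum $\xi$ has density
\begin{equation}\label{eqrho}
\frac{\sqrt{2\pi k}}{K}\,\Delta(x)^2\prod_{i=1}^k\frac{e^{-x_i^2/2}}{\sqrt{2\pi}}
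\end{equation}
with respect to $dx_1\cdots dx_{k-1}$ on $\{x_1>\cdots>x_k,\ \sum x_i=0\}$. This is the ordered GUE density \cite{Meh} divided by the density of the trace at $0$. The operator norm satisfies \cite[Section 4.4]{Ver}
\begin{equation}\label{eqnorm}
\EE\|G\|^4\le Ck^2.
\end{equation}
Let $H_k=\xi_1$, so that $H_1=0$, and let $Z$ be an independent standard normal variable. The limit law in \cite{HT} is that of
\[
J_k=H_k+\sqrt{\frac{1-kp}{k}}\,Z;
\]
see \cite{HL} and \cite[(2.6)]{HT}. We take this as the definition of $J_k$, and do not assume the limit theorem.

Third, let $N$ be binomial$(n,\theta)$ and let $N'$ be normal with the same mean and variance. The Berry--Esseen theorem, in its uniform and $L^1$ forms \cite[Chapters 3 and 4]{CGS}, gives
\begin{equation}\label{eqBE}
d(N,N')\le\frac{C}{\sqrt{n\theta(1-\theta)}},\qquad
\int_\RR|\PP(N\ge u)-\PP(N'\ge u)|\,du\le C.
\end{equation}
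We also use, once, the Poincar\'e inequality $\operatorname{Var}F(g)\le\EE|\nabla F(g)|^2$ for a polynomial $F$ of a standard Gaussian vector $g$.

\section{Bounds on the limiting density}\label{secdens}

We begin by measuring how the law of $H_k$ responds to a shift or a dilation.

\begin{proposition}\label{propdens}
For $k\ge2$, the density $f$ of the positive variable $H_k$ satisfies $f(s)\le C\sqrt k$ and $sf(s)\le Ck$. Consequently, for $a\ge0$ and $b\in\RR$,
\begin{equation}\label{eqaff}
d(aH_k+b,H_k)\le C\bigl(k|a-1|+\sqrt k\,|b|\bigr).
\end{equation}
\end{proposition}

\begin{remark}
The bound on $f$ in \cite[Proposition 3.1]{HT} exceeds $k^{3k}$, and a polynomial bound is conjectured in \cite[Remark 3.2]{HT}.
\end{remark}

\begin{proof}
In (\ref{eqrho}), put $x_1=s$ and $x_j=z_j-s/(k-1)$ for $j\ge2$. With $\kappa=k/(k-1)\le2$, we have $|x|^2=\kappa s^2+|z|^2$ and $x_1-x_j=\kappa s-z_j$. Thus $f(s)e^{\kappa s^2/2}$ is proportional to
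\[
\int\prod_{j=2}^k(\kappa s-z_j)_+^2\,\Delta(z)^2e^{-|z|^2/2}\,dz,
\]
where $z$ ranges over the decreasing vectors of sum zero (just $z=0$ if $k=2$). This is nondecreasing in $s$. So for $s\ge0$,
\[
f(s)=\int_s^\infty\kappa u\,f(s)e^{-\kappa(u^2-s^2)/2}\,du\le2\int_s^\infty uf(u)\,du.
\]
By (\ref{eqnorm}), $f(s)\le2\EE H_k\le C\sqrt k$ and $sf(s)\le2\EE H_k^2\le Ck$. A shift by $b$ therefore costs at most $C\sqrt k\,|b|$, and a dilation by $a$ at most $Ck|\log a|$. This proves (\ref{eqaff}) for $a\ge1/2$, and it is trivial for $a<1/2$.
\end{proof}

\section{The rate of convergence}\label{secrate}

Set $D=\sqrt k$ if $k\ge2$, and $D=(1-p)^{-1/2}$ if $k=1$. By Proposition~\ref{propdens} for $k\ge2$, and directly for $k=1$, the density of $J_k$ is at most $CD$.

\begin{theorem}\label{thmain}
For every source and every $n\ge1$,
\begin{equation}\label{eqmain}
\sup_{x\in\RR}\biggl|\PP\biggl(\frac{LI_n-np}{\sqrt{np}}\ge x\biggr)-\PP(J_k\ge x)\biggr|
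\le C\,D\,\frac{k+\Gamma}{\sqrt{np}}.
\end{equation}
\end{theorem}

If $\delta$ is the gap between $p$ and the next largest probability, then $\Gamma\le1/\delta$. The bound of \cite{DH} is at least a constant times $D(m+1/\delta)(\log n)^2/\sqrt{np}$, so it follows. We also recover the inequality of \cite{HT}, in which $\sigma_{\max}^2=\max_{r<m}\{p_r+p_{r+1}-(p_r-p_{r+1})^2\}$ is computed in the original order of the letters.

\begin{corollary}\label{corHT}
There is an absolute constant $c$ such that, whenever $n\ge2$ and $n\ge e^{\Gamma/(m-1)}$, the left-hand side of (\ref{eqmain}) is at most
\begin{equation}\label{eqHT}
c(m-1)\Biggl((m-1)^2\sigma_{\max}^2+\Biggl(\frac{k^{3k}}{\sqrt p}\wedge\sqrt{\frac{k}{p(1-kp)}}\Biggr)\Biggr)\frac{\log n}{\sqrt n}.
\end{equation}
For $k=1$, the minimum is to be read as $(p(1-p))^{-1/2}$.
\end{corollary}

\begin{proof}
The minimum is at least $D/\sqrt p$, and $k+\Gamma\le4(m-1)\log n$.
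\end{proof}

\begin{remark}\label{remfalse}
The corollary covers every $n\ge2$ for uniform letters, and every $n\ge3$ if all the nonmaximal $p_r$ are at most $p/2$. As noted in \cite{DH} for $m=2$, it cannot hold without some condition. Indeed, fix any $k<m$. For large $n$, give $k$ letters the probability $p=1/m+1/\sqrt n$ and share the rest equally among the others. Some letter occurs at least $n/m$ times, so $(LI_n-np)/\sqrt{np}\ge-\sqrt m$ surely. But $\PP(J_k<-\sqrt m)$ has a positive limit, whereas (\ref{eqHT}) tends to zero. Here $\Gamma$ is of order $\sqrt n$, so $\Gamma$ cannot be replaced by $o(\Gamma)$ in (\ref{eqmain}).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmain}]
Put $\tau=np$ and $U=\tau+\sqrt\tau J_k$. We must bound $d(LI_n,U)$. Delete from the word all letters larger than $k$. Let $N$ be the length of what remains, and $V$ the length of its longest weakly increasing subsequence. The density of $U$ is at most $CD/\sqrt\tau$, so by Lemma~\ref{lemrare} below it suffices to prove
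\begin{equation}\label{eqV}
d(V,U)\le CDk/\sqrt\tau.
\end{equation}

The variable $N$ is binomial$(n,kp)$. For $k=1$ we have $V=N$, and (\ref{eqV}) is the first bound in (\ref{eqBE}). Let $k\ge2$, and take $H_k$ independent of $N$ and $N'$. Then
\begin{align*}
d\bigl(V,\ N/k+\sqrt{N/k}\,H_k\bigr)&\le Ck^2\,\EE(N+1)^{-1/2}\le Ck^2/\sqrt{k\tau},\\
d\bigl(N/k+\sqrt{N/k}\,H_k,\ N/k+\sqrt\tau H_k\bigr)&\le Ck\,\EE|N/(k\tau)-1|\le Ck/\sqrt{k\tau},\\
d\bigl(N/k+\sqrt\tau H_k,\ N'/k+\sqrt\tau H_k\bigr)&\le C/\sqrt{k\tau}.
\end{align*}
Given $N$, the remaining word is uniform on $k$ letters, so the first line follows from Theorem~\ref{thunif} below and $\EE(N+1)^{-1}\le1/(k\tau)$. The second is (\ref{eqaff}), applied given $N$, together with $|\sqrt u-1|\le|u-1|$ and $\operatorname{Var}N\le\EE N=k\tau$. The third follows from the second bound in (\ref{eqBE}), because $k\sqrt\tau H_k$ has density at most $C/\sqrt{k\tau}$. Since $N'/k+\sqrt\tau H_k$ has the law of $U$, adding the three lines gives (\ref{eqV}).
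\end{proof}

\begin{lemma}\label{lemrare}
With $V$ as above, for any random variable $U$ with density at most $\beta$,
\[
d(LI_n,U)\le11\,d(V,U)+5\pi\beta(1+2\Gamma).
\]
\end{lemma}

\begin{proof}
Let $A_r$ count the entries $r$ in the first row of $T$, so that $LI_n-V=\sum_{r>k}A_r$. Fix integers $j_r\ge0$ for $r>k$. In a tableau with $A_r\ge j_r$ for all $r>k$, change $j_r$ of the entries $r$ in the first row to $1$, for each $r>k$, and sort that row. No entry increases, so the columns remain strictly increasing. This map is injective and preserves the shape. By (\ref{eqT}),
\[
\PP(A_r\ge j_r\text{ for all }r>k\mid\lambda)\le\prod_{r>k}(p_r/p)^{j_r}.
\]
With $g_r=p_r/(p-p_r)$, summing these tails gives $\EE[A_r^2\mid\lambda]\le g_r+2g_r^2$ and $\EE[A_rA_s\mid\lambda]\le g_rg_s$ for $r\ne s$. Hence
\begin{equation}\label{eqA}
\EE[(LI_n-V)^2\mid\lambda]\le\Gamma+2\Gamma^2\le\gamma^2,\qquad\gamma=1+2\Gamma.
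\end{equation}

Fix $x$. Let $h(v)=1/(1+(v-x)^2/\gamma^2)$, and let $a=|LI_n-x|/\gamma$, which is a function of $\lambda$. By (\ref{eqA}), $\EE[(V-x)^2\mid\lambda]\le\gamma^2(a+1)^2$. Using Markov's inequality on the left and Jensen's on the right,
\[
\PP(V<x\le LI_n\mid\lambda)\le1\wedge a^{-2}\le\frac5{1+(a+1)^2}\le5\,\EE[h(V)\mid\lambda].
\]
Since $\int|h'|=2$ and $\int h=\pi\gamma$, we have $\EE h(V)\le2d(V,U)+\pi\beta\gamma$. As $\PP(LI_n\ge x)=\PP(V\ge x)+\PP(V<x\le LI_n)$, the lemma follows.
\end{proof}

\section{Uniform letters}\label{secunif}

It remains to treat the case $m=k\ge2$, by comparing (\ref{eqP}) with (\ref{eqrho}). Both have total mass one, so a lower bound on their ratio is enough, and the error need only be averaged under the GUE.

\begin{theorem}\label{thunif}
For uniform letters on $\{1,\ldots,k\}$ and every $n\ge0$,
\[
d\bigl(LI_n,\ n/k+\sqrt{n/k}\,H_k\bigr)\le\frac{Ck^2}{\sqrt{n+1}}.
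\]
\end{theorem}

\begin{proof}
We may assume $n\ge k^4$. Put $\nu=\binom k2$, $M=n+\nu$ and $t=M/k\ge k^3\ge8$. Let $Y_i=t+\sqrt t\,\xi_i$. In the variables $y_i=t+\sqrt t\,x_i$, the density (\ref{eqrho}) becomes
\begin{equation}\label{eqq}
q(y)=\frac{\sqrt{2\pi M}}{Kt^\nu}\,\Delta(y)^2\prod_i\frac{e^{-x_i^2/2}}{\sqrt{2\pi t}}.
\end{equation}
Since $n!\ge M!/M^\nu\ge\sqrt{2\pi M}\,M^ne^{-M}$, formula (\ref{eqP}) gives, on the support of $P$,
\begin{equation}\label{eqPlow}
P(\ell)\ge\frac{\sqrt{2\pi M}}{Kt^\nu}\,\Delta(\ell)^2\prod_i\frac{e^{-t}t^{\ell_i}}{\ell_i!}.
\end{equation}
For $y$ with sum $M$, let $[y]$ be the integer vector whose partial sums are the integer parts of those of $y$. Then $|[y]_i-y_i|<1$, and each integer vector with sum $M$ has a preimage of measure one for $dy_1\cdots dy_{k-1}$.

The polynomial $\Delta$ is harmonic, because its Laplacian is antisymmetric and of degree less than $\nu$. Taking the Laplacian of $\log\Delta$ therefore gives
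\[
S(x):=\sum_{i\ne j}(x_i-x_j)^{-2}=|\nabla\log\Delta(x)|^2.
\]
We claim that, for $y_1>\cdots>y_k$ with sum $M$,
\begin{equation}\label{eqclaim}
P([y])\ge(1-CW(x))\,q(y),
\end{equation}
where
\[
W(x)=\frac{\bigl|\sum_ix_i^3\bigr|+\sum_i(1+|x_i|)+\sqrt{kS(x)}}{\sqrt t}+\frac{\sum_ix_i^4+S(x)}{t}.
\]

Taking $C\ge8$, we may assume $W(x)<1/8$. Then $|x_i|\le\sqrt t/2$, and $y_i-y_j>4$ for $i<j$. So $\ell=[y]$ is strictly decreasing, all $y_i$ and $\ell_i$ lie in $[t/4,2t]$, and (\ref{eqPlow}) applies. Let $\psi(u)=u\log(u/t)-u+t$. Between $y_i$ and $\ell_i$ we have $\psi'(u)=\log(u/t)=O((1+|x_i|)/\sqrt t)$. Apply Stirling's formula, replace $\psi(\ell_i)$ by $\psi(y_i)$, and expand $\psi$ at $t$:
\begin{align}
\log\frac{\sqrt{2\pi t}\,e^{-t}t^{\ell_i}}{\ell_i!}
&=-\psi(\ell_i)-\frac12\log\frac{\ell_i}t+O\Bigl(\frac1t\Bigr)\nonumber\\
&=-\frac{x_i^2}2+\frac{x_i^3}{6\sqrt t}+O\Bigl(\frac{1+|x_i|}{\sqrt t}+\frac{x_i^4}t\Bigr).\label{eqst}
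\end{align}
Next, let $w=\ell-y$ and $a_{ij}=(w_i-w_j)/(y_i-y_j)\in[-\frac12,\frac12]$. On this interval $\log(1+a)\ge a-a^2$. Also $\sum_{i<j}a_{ij}=w\cdot\nabla\log\Delta(x)/\sqrt t$ and $|w|\le\sqrt k$. Hence
\begin{equation}\label{eqvdm}
\log\frac{\Delta(\ell)}{\Delta(y)}\ge\sum_{i<j}(a_{ij}-a_{ij}^2)\ge-\sqrt{\frac{kS(x)}t}-\frac{2S(x)}t.
\end{equation}
Dividing (\ref{eqPlow}) by (\ref{eqq}) and using (\ref{eqst}) and (\ref{eqvdm}), we get $P(\ell)/q(y)\ge e^{-CW(x)}$. This proves (\ref{eqclaim}).

We now average $W$. By (\ref{eqnorm}), $\EE\sum_i(1+|\xi_i|)\le Ck^{3/2}$ and $\EE\sum_i\xi_i^4\le Ck^3$. The variable $\sum_i\xi_i^3=\tr G^3$ is centered, and its gradient is the traceless part of $3G^2$. The Poincar\'e inequality thus gives $\EE(\tr G^3)^2\le9\,\EE\tr G^4\le Ck^3$. Finally, $S$ and $\Delta^2$ are symmetric and depend only on differences of coordinates. So, for $g$ standard Gaussian in $\RR^k$,
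\[
\EE S(\xi)=\frac{\EE|\nabla\Delta(g)|^2}{\EE\Delta(g)^2}=\frac{\EE[\Delta(g)\,g\cdot\nabla\Delta(g)]}{\EE\Delta(g)^2}=\nu,
\]
by integration by parts and because $\Delta$ is harmonic and homogeneous of degree $\nu$. Altogether,
\[
\EE W(\xi)\le C\bigl(k^{3/2}/\sqrt t+k^3/t\bigr)\le Ck^2/\sqrt n.
\]
Let $B$ be any set of integer vectors. Integrating (\ref{eqclaim}) over $\{[y]\in B\}$, and then over its complement, gives
\begin{equation}\label{eqTV}
|\PP(\Lambda\in B)-\PP([Y]\in B)|\le Ck^2/\sqrt n.
\end{equation}

Now $LI_n=\Lambda_1-k+1$, while $[Y]_1-k+1$ lies between $n/k+\sqrt tH_k-k$ and $n/k+\sqrt tH_k$. Apply (\ref{eqaff}) with $a=\sqrt{M/n}\le1+k^2/n$ and $|b|\le k^{3/2}/\sqrt n$. It shows that both of these bounding variables are within distance $Ck^2/\sqrt n$ of $n/k+\sqrt{n/k}\,H_k$. Together with (\ref{eqTV}), this proves the theorem.
\end{proof}

\end{document}
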